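\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,booktabs,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\store}{\mathord{\downarrow}}
\newcommand{\jump}{\mathord{@}}
\newcommand{\str}[1]{\mathfrak{#1}}
\newcommand{\Nom}{\text{\normalfont\textsc{nom}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Gen}{\mathrm{Gen}}
\newcommand{\num}[1]{\underline{#1}}

\begin{document}

\title[Hybrid logic in the finite]{Bisimulation characterisations for hybrid logic in the finite: all or nothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every standard fragment of hybrid logic is characterised within first-order logic by invariance under a kind of bisimulation. Badia, G\u{a}in\u{a}, Knapp, Kowalski and Wirsing asked which of these characterisations hold over finite models. We show that they hold for the fragments without binders and for those as strong as first-order logic, and that every other one fails beyond repair: no recursively enumerable set of first-order formulas defines exactly the invariant properties. For the bounded fragment we locate both thresholds on classes of frames closed under minors and disjoint unions. The classical theorem holds if and only if the class excludes a fan, and some effective syntax exists if and only if it excludes an apex graph. We also show that absoluteness for finite transitive sets has no effective syntax; in particular, it is not captured by $\Delta_0$ formulas.
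\end{abstract}

\maketitle

\section{Introduction}

Hybrid logic extends modal logic by devices for naming states: nominals, the operator $\jump$, and the binders $\store$ and $\exists$. Each choice of these features determines a fragment of first-order logic, and each such fragment consists, up to equivalence, of the formulas invariant under a suitable kind of bisimulation. For plain modal logic this is van Benthem's theorem~\cite{vB}. Areces \emph{et al.}~\cite{ABM} proved it for $\{\jump,\store\}$. That language is the bounded fragment of first-order logic, whose description by invariance under generated submodels goes back to Feferman and Kreisel~\cite{FK,Fef}. The fragment $\{\jump\}$ was treated by ten Cate~\cite{tC}, and $\{\store\}$ without nominals by Hodkinson and Tahiri~\cite{HT}. Badia \emph{et al.}~\cite{BGKKW} gave a uniform treatment of all combinations of features, and asked (their Question~2) which of these theorems survive over finite models.

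Van Benthem's theorem does, as Rosen~\cite{Ros} showed. Abramsky and Marsden~\cite{AM} obtained finite versions for $\{\jump,\store\}$ by assuming invariance under submodels generated to a fixed depth, or by adding backward modalities. Without such changes the theorem for $\{\jump,\store\}$ is false in the finite, by a counterexample of Bogaerts \emph{et al.}~\cite{BCMV}. Van Benthem \emph{et al.}~\cite{vBCY} extended that failure to sentences preserved under generated subframes. Our starting point is thus as follows.

\begin{center}
\begin{tabular}{ll}
\toprule
Hybrid features & Characterisation over finite models\\
\midrule
$\emptyset$ & holds~\cite{Ros}\\
$\{\jump,\store\}$ & fails~\cite{BCMV}\\
$\{\jump,\exists\}$ & holds trivially\\
the others & asked in~\cite{BGKKW}\\
\bottomrule
\end{tabular}
\end{center}

A counterexample shows only that one particular syntax is too small. It leaves open the possibility, raised for preservation theorems in general by Alechina and Gurevich~\cite{AG}, that a larger syntax will do. One could hope that, over finite models, hybrid logic is just an operator or two short.

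We prove that this never happens. For each fragment, either the characterisation holds in the finite as it stands, or \emph{no} recursively enumerable set of first-order formulas captures the invariant properties (Theorem~\ref{th:main}). In the second case no logic with an effective translation into first-order logic can take the place of the fragment, even if the signature has only the accessibility relation. For $\{\jump,\store\}$ we go further in two directions. The obstruction persists on finite transitive sets, in the set-theoretic setting where bounded formulas originate (Theorem~\ref{th:sets}). And on classes of frames closed under minors and disjoint unions, we determine exactly when the theorem holds, when it fails but can be repaired, and when it cannot be repaired (Theorem~\ref{th:minors}). Forests, planar graphs and graphs without a $K_6$ minor exemplify the three cases.

The negative results have two ingredients. First, although a first-order formula cannot define reachability, it can sometimes certify it, and the soundness of a certificate can depend on a Turing machine running forever. Secondly, Hanf locality yields a finite test which recognises formulas that rely on such a certificate, however they are written. Both are developed in \S\ref{sec:cert}.

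\section{Terminology and notation}

We follow~\cite{BGKKW} for hybrid logic and Libkin~\cite{Lib} for finite model theory. Signatures have one accessibility relation $R$ and finitely many proposition letters and nominals, possibly none. From now on \emph{all frames and models are finite}. We say that $u$ \emph{sees} $v$ if $u\mathrel{R}v$. A submodel is \emph{generated} if it contains the named points and is closed under $R$. The least generated submodel of $\str M$ containing $m$, pointed at $m$, is $\Gen(\str M,m)$. The \emph{underlying graph} of a frame is obtained by forgetting loops and directions. Distances are measured in it, whereas \emph{reachable} always refers to directed paths, possibly of length $0$.

\subsection{Fragments and bisimulations}

A fragment is given by a set of features $\F\subseteq\{\jump,\store,\exists,\Nom\}$ added to modal logic. The signature has no nominals unless $\Nom\in\F$. Recall that $\jump_w$ moves evaluation to the point denoted by $w$, that $\store x$ assigns the current point to $x$, and that $\exists x$ assigns some point to $x$ without moving. We identify a hybrid sentence with its standard translation, a first-order formula with equality in one free variable.

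We call $\F$ \emph{binder-free} if it contains neither $\store$ nor $\exists$, \emph{full} if it contains both $\jump$ and $\exists$, and \emph{intermediate} otherwise. Full fragments are as expressive as first-order logic.

\begin{definition}[cf.~\cite{ABM,BGKKW}]\label{def:bisim}
Let $\F$ contain a binder. An \emph{$\F$-$\omega$-bisimulation} between $\str M$ and $\str N$ is a family of relations $B_k\subseteq(M^k\times M)\times(N^k\times N)$, $k\in\omega$, such that whenever $(\bar u,u)\mathrel{B_k}(\bar v,v)$ and $1\le j\le k$ (where $j$ occurs):
\begin{itemize}[leftmargin=4em]
\item[(atom)] $u$ and $v$ satisfy the same letters and nominals;
\item[(wvar)] $\bar u(j)=u$ iff $\bar v(j)=v$;
\item[(step)] for each successor $u'$ of $u$ there is a successor $v'$ of $v$ with $(\bar u,u')\mathrel{B_k}(\bar v,v')$, and conversely;
\item[(ext)] $(\bar uu,u)\mathrel{B_{k+1}}(\bar vv,v)$;
\item[(bind)] if $\store\in\F$, the relation still holds after $\bar u(j),\bar v(j)$ are overwritten by $u,v$;
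\item[(at)] if $\jump\in\F$, it still holds after $u,v$ are replaced by $\bar u(j),\bar v(j)$, or by $s^{\str M},s^{\str N}$ for a nominal $s$;
\item[(ex)] if $\exists\in\F$, each new value of $\bar u(j)$ can be matched by a new value of $\bar v(j)$ so that it still holds, and conversely.
\end{itemize}
We write $(\str M,m)\sim_\F(\str N,n)$ if $m\mathrel{B_0}n$ for some such family. For binder-free $\F$ we keep only $B_0$, with the conditions (atom), (step) and (at).
\end{definition}

The last convention gives the usual bisimulations of~\cite{vB,tC}. It is needed because (ext), (step) and (wvar) together would make $x\mathrel{R}x$ invariant. In all cases a routine induction shows that $\F$-sentences are invariant under $\sim_\F$.

\begin{lemma}\label{lem:gen}
Let $\F$ be intermediate.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $(\str M,m)\sim_\F(\str N,n)$ and the subframe reachable from $m$ is strongly connected, then it is isomorphic to the subframe reachable from $n$, by a map taking $m$ to $n$.
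\item If $\jump\in\F$ and $(\str M,m)\sim_\F(\str N,n)$, then $\Gen(\str M,m)\cong\Gen(\str N,n)$.
\item Suppose $\Gen(\str M,m)\cong\Gen(\str N,n)$. If $\exists\notin\F$, or both are proper submodels, then $(\str M,m)\sim_\F(\str N,n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), let $X$ be the set reachable from $m$. Follow a closed walk from $m$ through all of $X$, using (step), and apply (ext) at every point, beginning with $m$. By (wvar) the matching walk ends at $n$. So $(\bar u,m)\mathrel{B_k}(\bar v,n)$ for some $\bar u$ listing $X$. Put
\[
Z=\{(u,v): u\in X\text{ and }(\bar u,u)\mathrel{B_k}(\bar v,v)\}.
\]
By (wvar), $Z$ is an injective partial function. It contains $(m,n)$ and is a bisimulation by (step), so it is the required isomorphism. For (ii), let $X$ be the universe of $\Gen(\str M,m)$ and argue in the same way, using (at) to move to the named points and back to $m$. By (at), $Z$ also contains every pair $(s^{\str M},s^{\str N})$.

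For (iii), let $g\colon X\to Y$ be the isomorphism. Relate $(\bar u,u)$ to $(\bar v,g(u))$ if $u\in X$ and $\bar v(j)=g(\bar u(j))$ for all $j$. If $\exists\in\F$, also allow coordinates with $\bar u(j)\notin X$ and $\bar v(j)\notin Y$. In that case (ex) holds because both submodels are proper, and (at) is not required. The other conditions are immediate.
\end{proof}

In particular, for $\{\jump,\store\}$, with or without nominals, invariance under $\sim_\F$ is the same as invariance under generated submodels.

\subsection{Effective syntax and locality}

For a class $\C$ of frames, invariance or equivalence \emph{on $\C$} refers to the models based on frames in $\C$.

\begin{definition}
An \emph{effective syntax} for a notion of invariance on $\C$ is a recursively enumerable set $S$ of first-order formulas $\phi(x)$, all invariant on $\C$, such that every first-order formula invariant on $\C$ is equivalent on $\C$ to a member of $S$.
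\end{definition}

If a characterisation theorem holds on $\C$, then the sentences of the fragment form an effective syntax. The definition does not ask that the equivalent member of $S$ be computable.

We write $\equiv_q$ for agreement on first-order formulas of quantifier rank at most $q$. The \emph{$r$-type} of a point is the isomorphism type of the ball of radius $r$ around it, with the centre distinguished. We use the locality theorems of Hanf, in the form of~\cite{FSV}, and of Gaifman; see~\cite[Ch.~4]{Lib}.
\begin{itemize}[leftmargin=3em]
\item[(H1)] From $q$ one can compute $r$ such that two relational structures are $\equiv_q$-equivalent whenever some bijection between them preserves $r$-types.
\item[(H2)] From $q$ and $d$ one can compute $r$ and $t$ such that two relational structures of degree at most $d$ are $\equiv_q$-equivalent whenever each $r$-type occurs equally often in both, or at least $t$ times in both.
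\item[(G)] For each relational formula $\psi(\bar x)$ there is $r$ such that two tuples in the same structure agree on $\psi$ whenever their $r$-neighbourhoods are isomorphic.
\end{itemize}
To apply (H1) and (H2) to pointed structures, we mark the point by a predicate and increase $q$ by one.

A \emph{first-order construction} builds its output from a fixed number of copies of definable parts of its input and a fixed number of new points, with relations given by first-order formulas. From these formulas and $q$ one can compute $q'$ such that $\equiv_{q'}$-equivalent inputs have $\equiv_q$-equivalent outputs. Disjoint union, written $\uplus$, preserves $\equiv_q$.

\section{Fragments without binders}

The positive half of the classification reduces to Rosen's theorem~\cite{Ros}: a first-order formula invariant under bisimulations between finite models is equivalent on them to a modal formula. The reduction turns edges into named points into proposition letters.

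\begin{theorem}\label{th:free}
Let $\F$ be binder-free. Over finite models, every first-order formula $\phi(x)$ invariant under $\sim_\F$ is equivalent to an $\F$-sentence.
\end{theorem}
\begin{proof}
By Rosen's theorem we may assume that there are $k\ge1$ nominals. Let $\phi$ have rank $q$. Write $\approx$ for $\sim_{\{\jump,\Nom\}}$. It is contained in $\sim_\F$, so $\phi$ is invariant under $\approx$.

The \emph{roots} $m_0,\dots,m_j$ of $(\str M,m)$ are $m_0=m$ and the other named points, in the order of their first names. The \emph{pattern} of $(\str M,m)$ records which nominals name each root. Let $\str M^\flat$ be the nominal-free model obtained by adding letters $p_s$, true at the points that see $s^{\str M}$, and deleting all edges into named points.

Given a pattern and pointed models $(\str A_i,a_i)$, $i\le j$, over these letters, form their \emph{sum} as follows. Take the disjoint union of the $\str A_i$. Add for each $i$ a new root with the letters and successors of $a_i$, and name the new roots according to the pattern. Finally, replace each occurrence of $p_s$ by an edge to the root named $s$. The sum is pointed at its root number $0$. Three facts follow directly.
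\begin{enumerate}
\item $(\str M,m)$ is $\approx$-related to the sum of the $(\str M^\flat,m_i)$: relate each root to the corresponding new root, and each unnamed point to its copies.
\item Replacing a summand by a bisimilar one preserves the sum up to $\approx$.
\item Replacing a summand by an $\equiv_q$-equivalent one preserves the sum up to $\equiv_q$.
\end{enumerate}
The equivalence on summands generated by bisimilarity and $\equiv_q$ has finitely many classes, each first-order definable and closed under bisimulation. By Rosen's theorem they are defined by modal formulas, say of depth at most $\ell$. So $\phi$ depends only on the pattern and on the modal formulas of depth at most $\ell$ true at the roots in $\str M^\flat$. These formulas can be evaluated in $\str M$, with depth at most $\ell+1$, by replacing $p_s$ with $\Diamond s$ and $\Diamond\psi$ with $\Diamond(\psi\wedge\bigwedge_s\neg s)$. The pattern is determined by the sentences $s$ and $\jump_s s'$. This proves the theorem if $\jump\in\F$.

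Let $\jump\notin\F$. It suffices to show that $\phi$ agrees on any $(\str M,m)$ and $(\str N,n)$ that satisfy the same $\F$-sentences of depth at most $(k+1)(\ell+1)$. Let $\str M'$ and $\str N'$ be their sums as in (1), with each summand replaced by its unravelling cut off at depth $\ell$. By the above this does not affect $\phi$. A root reachable from the distinguished point of $\str M'$ is reachable from $m$ in $\str M$ in some number $d\le k(\ell+1)$ of steps. If it is named $s$, the sentences $\Diamond^d(s\wedge\psi)$ show that $s^{\str M}$ and $s^{\str N}$ agree on all $\F$-sentences $\psi$ of depth at most $\ell+1$. Hence they have the same names, and their summands in $\str M'$ and $\str N'$ are bisimilar. The same holds for $m$ and $n$. These pairs of roots and these bisimulations, restricted to reachable points, together witness $\str M'\sim_\F\str N'$. So $\phi$ agrees on them.
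\end{proof}

\section{Certifying reachability}\label{sec:cert}

With a binder the situation changes. A point that sees a whole region can check local conditions there, and in a finite model these may force a long path to that very point.

\begin{example}\label{ex:fan}
Let $\phi(x)$ say that there is a $y$ such that, for $U=\{u\neq y: y\mathrel{R}u\}$,
\begin{itemize}
\item $x\in U$, and $x$ has no predecessor in $U$;
\item no point of $U$ has two predecessors in $U$;
\item every point of $U$ has a successor in $U\cup\{y\}$.
\end{itemize}
A walk from $x$ inside $U$ cannot repeat a point, so in a finite model $y$ is reachable from $x$. Hence $\phi$ is invariant under generated submodels. It holds at $a_0$ in the frame with edges $a_0\to a_1\to\dots\to a_n\to y$ and $y\to a_i$ for all $i$. It fails there once the edge $a_n\to y$ is deleted. Put the nominals, if any, on an extra isolated point. A $\{\jump,\store,\Nom\}$-sentence of modal depth less than $n$ cannot tell the two models apart, so $\phi$ is equivalent to no sentence of that fragment.
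\end{example}

This certificate is sound by the pigeonhole principle. We now build certificates that are sound because a given machine does not halt. Computations will be laid out on rows that double in length, as in Robinson's tilings of the hyperbolic plane~\cite{Rob}. The doubling prevents a finite graph from obeying the rules without containing the start of a computation.

Let $T$ be a deterministic Turing machine with a one-way infinite tape, initially blank. We assume that $T$ starts on the first square, never falls off the tape, and can halt only on the first square. Let $\Gamma$ be the set of possible contents of a square, including the state when the head is there. Let $\beta\in\Gamma$ be the blank and $\iota\in\Gamma$ the initial content of the first square. The next content of a square is given by a function $f(a^-,a,a^+)$ of its own content and those of its neighbours, where $a^-=\triangleright$ for the first square.

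\begin{definition}
A \emph{diagram} is a finite simple undirected graph whose vertices $z$, called \emph{cells}, carry labels consisting of
\begin{gather*}
i(z),\,j(z)\in\mathbb Z_3,\qquad e(z)\in\{0,1\},\\
a^-(z)\in\Gamma\cup\{\triangleright\},\qquad a(z)\in\Gamma\cup\{\#\},\qquad a^+(z)\in\Gamma,
\end{gather*}
such that each edge can be oriented as $z\to z'$ in one of two ways:
\begin{itemize}
\item $i(z')=i(z)+1$; then $z$ is a \emph{parent} of $z'$, and $z'$ is an \emph{$e(z')$-child} of $z$;
\item $i(z')=i(z)$ and $j(z')=j(z)+1$; then $z$ is a \emph{left neighbour} of $z'$, and $z'$ is a \emph{right neighbour} of $z$.
\end{itemize}
This orientation is unique. A \emph{source} is a cell without a parent. A diagram is \emph{tame} if it is planar, has degree at most $5$, and its orientation is acyclic.
\end{definition}

Consider the following rules for a cell $z$.
\begin{itemize}[leftmargin=3em]
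\item[(R1)] $z$ has at most one parent, one left neighbour and one right neighbour. It has either no children, or exactly one $0$-child $z0$ and one $1$-child $z1$.
\item[(R2)] If $z$ has children, then $z1$ is the right neighbour of $z0$. Moreover, $z0$ has a left neighbour only if $z$ does, and $z1$ has a right neighbour only if $z$ does.
\item[(R3)] If $z'$ is the right neighbour of $z$, then both or neither have children, and in the first case $z'0$ is the right neighbour of $z1$.
\item[(R4)] If $z$ is a source, it has no left or right neighbour, and $a(z)=\iota$.
\item[(R5)] $a^-(z)=\triangleright$ if $z$ has no left neighbour, and $a^+(z)=\beta$ if it has no right neighbour. If $z'$ is its right neighbour, then $a^-(z')$ is $a(z)$, or $a^-(z)$ in case $a(z)=\#$; and $a^+(z)$ is $a(z')$, or $a^+(z')$ in case $a(z')=\#$.
\item[(R6)] Suppose $z$ has children. Then $a(z0)$ is $f(a^-(z),a(z),a^+(z))$, or $\#$ in case $a(z)=\#$. If $z$ has a right neighbour, then $a(z1)=\#$; otherwise $a(z)\ne\#$ and $a(z1)=f(a(z),\beta,\beta)$.
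\item[(R7)] If $z$ has no children and no left neighbour, then $a(z)$ contains the halting state.
\end{itemize}
A cell $z$ is a \emph{fault} if (R1) fails at $z$ or at an adjacent cell, or another rule fails at $z$. Being a fault is a first-order property, with a definition computable from $T$, and it depends only on the connected component of $z$.

\begin{lemma}\label{lem:machine}
If $T$ halts, some tame diagram has a source and no faults. If $T$ does not halt, then in every diagram a directed path leads from each source to a fault, and each connected component contains a fault.
\end{lemma}
\begin{proof}
Call a complete binary tree in which consecutive vertices of each level are joined a \emph{pyramid}. Suppose a pyramid obeys (R4)--(R6). By (R5), $a^-(z)$ and $a^+(z)$ are the nearest symbols other than $\#$ to the left and right of $z$, with defaults $\triangleright$ and $\beta$. Induction on $t$ now shows that the symbols $a(z)$ on level $t$, with $\#$ erased, are the contents of the first $t+1$ squares at time $t$, and that the first and last cell of the level do not carry $\#$. Here we use that all further squares are blank at time $t$.

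If $T$ halts at time $t$, take the pyramid of height $t$. Let $i$ and $j$ be the level and the position modulo $3$, let $e$ distinguish left from right children, and let (R4)--(R6) determine the other labels. This diagram is tame and has no faults.

Suppose $T$ does not halt, and no fault is reachable from a source $s$. By (R1)--(R4) and induction on levels, the descendants of $s$ form a pyramid. It is finite, so its last level has no children. Then (R7) says that $T$ halts, a contradiction.

It remains to show that a component without faults would have a source. By (R1), the neighbour relation divides it into \emph{rows}, each a path or a cycle. If $z$ has a parent, then by (R2) and (R3) the children of the cells in the parent's row make up the whole row of $z$. That row is therefore twice as long as the parent's. So the cells of a shortest row are sources.
\end{proof}

The next lemma provides a computable diagram to which a halting computation, however long, can be added unnoticed.

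\begin{lemma}\label{lem:absorb}
From $T$ and $q$ one can compute a non-empty tame diagram $H$ with the following property. For every tame diagram $H_0$ and every $v\in H_0$ there is $v'\in H$ such that $(H\uplus H_0,v)\equiv_q(H,v')$.
\end{lemma}
\begin{proof}
Take $r$ and $t$ from (H2) for pointed structures of degree at most $5$. Let $H$ consist of $t+1$ copies of each of the finitely many connected tame diagrams of radius at most $2r$. The ball of radius $2r$ around $v$ is one of these; let $v'$ be the centre of a copy of it in $H$. Mark $v$ and $v'$. The cells within distance $r$ of the marks correspond bijectively, with equal $r$-types. Any other $r$-type occurring on either side is given by a connected tame diagram of radius at most $r$. It therefore occurs in at least $t$ unmarked components on both sides, and (H2) applies.
\end{proof}

\section{Non-characterisation theorems}

A graph is an \emph{apex graph} if it can be made planar by deleting at most one vertex, and an \emph{apex frame} is a frame with such an underlying graph. Call $\phi(x)$ \emph{weakly persistent} on $\C$ if $\str M\vDash\phi[m]$ implies $\str M'\vDash\phi[m]$ whenever both models are based on $\C$ and $\str M'$ is a generated submodel of $\str M$ properly containing $\Gen(\str M,m)$. By Lemma~\ref{lem:gen}(iii), invariance under $\sim_\F$ implies weak persistence for every intermediate $\F$.

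\begin{theorem}\label{th:apex}
Let $\F$ be intermediate and let $\C$ contain all apex frames. Let $S$ be a recursively enumerable set of first-order formulas, each weakly persistent on $\C$. Then some first-order formula using only $R$ and equality is invariant under $\sim_\F$ on all finite models, but is not equivalent on $\C$ to any member of $S$. In particular, invariance under $\sim_\F$ has no effective syntax on $\C$.
\end{theorem}
\begin{proof}
Suppose otherwise. We will enumerate the machines $T$ that do not halt.

Given $T$, number the possible labels of cells by $2,3,\dots$. For a diagram $H$, let $G(H)$ be the symmetric irreflexive frame obtained by attaching to each cell as many new leaves as the number of its label, and forgetting the labels. The cells are then the vertices of degree at least $2$. Thus $H$ can be read off $G(H)$ by first-order formulas, and the frames $G(H)$ form a first-order definable class. The \emph{cone} $C(H)$ is $G(H)$ together with a reflexive point, the \emph{tip}, which sees every point and is seen from exactly the faults of $H$ (and itself). Both $G$ and $C$ are first-order constructions.

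Let $\delta_T(x)$ say that some reflexive $y\ne x$ sees $x$, and that the set of successors of $y$ is closed under $R$ and induces a cone with tip $y$. If $T$ does not halt, every cone is strongly connected, by Lemma~\ref{lem:machine}. In that case $\delta_T$ holds at $m$ if and only if the subframe reachable from $m$ is a cone whose tip is not $m$. So $\delta_T$ is then invariant under $\sim_\F$, by Lemma~\ref{lem:gen}(i).

Next we define a test, for arbitrary $T$ and a formula $\phi(x)$ of rank $q$. Compute $q'$ such that $G$ and $C$ take $\equiv_{q'}$-equivalent pointed diagrams to $\equiv_q$-equivalent pointed frames. Let $H$ be given by Lemma~\ref{lem:absorb} for $q'$. Let $O$ be an irreflexive point carrying all the nominals, and make all proposition letters false everywhere. Say that $\phi$ \emph{passes} if, for every cell $v'$ of $H$,
\begin{equation}\label{eq:test}
C(H)\uplus G(H)\uplus O\vDash\phi[v']
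\quad\text{and}\quad
G(H)\uplus O\nvDash\phi[v'],
\end{equation}
where $v'$ is taken in the first summand. Passing is decidable, uniformly in $T$ and $\phi$. All frames here and below are apex frames.

If $T$ does not halt, some $\phi\in S$ is equivalent to $\delta_T$ on $\C$. This $\phi$ passes, since $\delta_T$ satisfies~\eqref{eq:test} for every $H$.

Suppose $T$ halts and some $\phi\in S$ passes. Let $H_0$ be a non-empty tame diagram without faults, let $v\in H_0$, and take $v'$ from Lemma~\ref{lem:absorb}. The first half of~\eqref{eq:test} gives
\[
C(H\uplus H_0)\uplus G(H)\uplus O\vDash\phi[v].
\]
As $H_0$ has no faults, no edge leaves the copy of $G(H_0)$ in the cone. So $G(H_0)\uplus G(H)\uplus O$ is a generated submodel, and it properly contains the one generated by $v$. By weak persistence, $G(H\uplus H_0)\uplus O\vDash\phi[v]$. Hence $G(H)\uplus O\vDash\phi[v']$, contrary to the second half of~\eqref{eq:test}.

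Thus $T$ does not halt if and only if some member of $S$ passes. This makes non-halting recursively enumerable, which is impossible.
\end{proof}

We can now answer the question of~\cite{BGKKW}.

\begin{theorem}\label{th:main}
Let $\F\subseteq\{\jump,\store,\exists,\Nom\}$. Over the class of all finite models the following are equivalent:
\begin{enumerate}
\item The first-order formulas invariant under $\sim_\F$ are, up to equivalence, the $\F$-sentences.
\item Invariance under $\sim_\F$ has an effective syntax.
\item $\F$ is binder-free or full.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Theorem~\ref{th:apex}. For binder-free $\F$, (1) is Theorem~\ref{th:free}. For full $\F$, every first-order formula $\phi(x)$ is equivalent to an $\F$-sentence.
\end{proof}

Theorem~\ref{th:apex} applies to every condition lying between $\sim_{\{\store\}}$-invariance and weak persistence. One such condition is preservation under generated submodels. Another is invariance under the quasi-injective bisimulations of~\cite{HT}: these include the isomorphisms between generated submodels, and they give rise to $\{\store\}$-$\omega$-bisimulations~\cite[Lemma~1]{BGKKW}. So neither condition has an effective syntax in the finite.

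Cones rely on directed cycles, since the tip sees the path that leads to it. One might therefore expect the classical theorem to hold on acyclic frames. It does not, even on the frames $(U,\ni)$ with $U$ a finite transitive set. On these frames the bounded formulas are the $\Delta_0$ formulas. Invariance under generated submodels is \emph{absoluteness}: $U\vDash\phi[u]$ iff $U'\vDash\phi[u]$, for all finite transitive sets $U\subseteq U'$ and $u\in U$.

We first code acyclic models by sets. Put $\num0=\emptyset$ and $\num{j+1}=\{\num j\}$. Fix $L>0$, and let $\str A$ be an acyclic nominal-free model over letters $p_1,\dots,p_K$, with points enumerated as $a_1,\dots,a_N$. Define by recursion
\[
\widehat{a_i}=\{\widehat b: a_i\mathrel{R}b\}\cup\{\num j: p_j\text{ holds at }a_i\}\cup\{\num0,\num{K+iL}\}.
\]
We call $\num{K+iL}$ the \emph{tag} of $a_i$. The sets $\widehat{a_i}$ have at least two elements, so they are not numerals, and they are distinct because of their tags. Together with the numerals up to $\num{K+(N+1)L}$ they form a transitive set $U_L(\str A)$.

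\begin{lemma}\label{lem:sets}
From $K$ and $q$ one can compute $L$ and $q'$ such that $(\str A,a)\equiv_{q'}(\str B,b)$ implies $(U_L(\str A),\widehat a)\equiv_q(U_L(\str B),\widehat b)$, whichever enumerations are used.
\end{lemma}
\begin{proof}
Take $r$ from (H1) for pointed structures and put $L=4r+6$. In $U_L(\str A)$, cut the chain of numerals just above $\num{K+iL+L/2}$, for $0\le i\le N$. Close each of the $N$ middle pieces into a directed cycle, and join the top piece to the bottom piece. A point within distance $r$ of an endpoint of a cut is more than $r$ away from the tags, the last numeral and the numerals up to $\num K$. So its ball is a directed path on $2r+1$ points centred at it, both before and after the change. The other balls are unchanged. By (H1), the change preserves $\equiv_q$. The new structure has one cycle of length $L$ for each point of $\str A$, and one chain of fixed length. It therefore results from $\str A$ by a first-order construction, which yields $q'$.
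\end{proof}

\begin{theorem}\label{th:sets}
Consider the signature with $R$ alone, and let $\C$ contain $(U,\ni)$ for every non-empty finite transitive set $U$. Then invariance under generated submodels has no effective syntax on $\C$. In particular, some formula is absolute for finite transitive sets but is not equivalent on them to any $\Delta_0$ formula.
\end{theorem}
\begin{proof}
Fix a machine $T$. We begin with auxiliary models, which have a letter for each label of cells and one further letter, \emph{red}. For a diagram $H$ with a source $v$, let $\str A_n(H,v)$ consist of points $o,c_1,\dots,c_{n+1}$ and $n$ oriented copies of $H$, with these additional edges:
\begin{itemize}
\item $o$ sees $c_1$ and every copy of $v$;
\item for $i\le n$, the point $c_i$ sees all cells of the $i$th copy of $H$;
\item the faults of the $i$th copy see $c_{i+1}$.
\end{itemize}
Let $\str A^+_n(H,v)$ be the same model with $c_{n+1}$ made red. Both are pointed at $o$, and both are acyclic if $H$ is tame.

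Let $\chi(x,y)$ say that either $x$ sees $y$, or the successors of some point $c$ form an oriented diagram in which some source is seen by $x$ and every fault sees $y$. Put
\[
\rho(x,z)\;=\;(z=x)\vee\exists y\,\bigl(\chi(x,y)\wedge(z=y\vee y\mathrel{R}z)\bigr).
\]
If $\rho$ holds of two points in a generated submodel, it holds of them in the whole model. Let $\varepsilon_T(x)$ say that the set $\{z:\rho(x,z)\}$ is closed under $R$, and that the submodel induced on it satisfies $\forall z\,\rho(x,z)$ and has a red point.

Suppose $T$ does not halt. By Lemma~\ref{lem:machine}, $\rho(x,z)$ then implies that $z$ is reachable from $x$. So if $\varepsilon_T$ holds at $m$, the set $\{z:\rho(m,z)\}$ is the universe of $\Gen(\str M,m)$. The same is true if $\Gen(\str M,m)$ satisfies $\forall z\,\rho(m,z)$. Hence $\varepsilon_T$ holds at $m$ if and only if $\Gen(\str M,m)$ satisfies $\forall z\,\rho(m,z)$ and has a red point. Thus $\varepsilon_T$ is invariant under generated submodels. It fails in $\str A_n(H,v)$, and it holds in $\str A_n^+(H,v)$, where $c_i$ witnesses $\chi(o,c_{i+1})$.

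Now remove the letters $p_1,\dots,p_K$. Put $\nu_0=\Box\bot$ and $\nu_{j+1}=\Diamond\nu_j\wedge\Box\nu_j$; in a transitive set, $\nu_j$ defines $\num j$. Decode an arbitrary frame by keeping the points with at least two successors, and letting $p_j$ hold where $\Diamond\nu_j$ holds in the frame. Decoding takes $U_L(\str A)$ to a copy of $\str A$, and generated subframes to generated submodels. Let $\varepsilon^\circ_T(x)$ say that $x$ belongs to the decoded model and satisfies $\varepsilon_T$ there. If $T$ does not halt, $\varepsilon^\circ_T$ is invariant on all finite frames.

We define a test for arbitrary $T$ and $\phi(x)$. Take $L$ and $q'$ from Lemma~\ref{lem:sets} for the rank of $\phi$. Take $r$ from (H1) for $q'$, and put $n=2r+2$. Compute $q''\ge1$ such that the first-order constructions $\str A_n$ and $\str A_n^+$ take $\equiv_{q''}$ to $\equiv_{q'}$, and let $H$ be given by Lemma~\ref{lem:absorb} for $q''$. Say that $\phi$ \emph{accepts} an acyclic $(\str A,a)$ if $U_L(\str A)\vDash\phi[\widehat a]$. By Lemma~\ref{lem:sets}, acceptance is independent of the enumeration and invariant under $\equiv_{q'}$. Say that $\phi$ \emph{passes} if it accepts $\str A^+_n(H,v')$ and rejects $\str A_n(H,v')$ for every source $v'$ of $H$. This is decidable. If $T$ does not halt, every formula equivalent to $\varepsilon^\circ_T$ on $\C$ passes. As in Theorem~\ref{th:apex}, it remains to show that if $T$ halts, no formula invariant on $\C$ passes.

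Suppose that $T$ halts and an invariant $\phi$ passes. Acceptance is then also invariant under generated submodels: enumerate the points of the submodel first, so that its code is a transitive subset of the code of the model. Let $H_0$ be a tame diagram without faults, with source $v$. The cell $v'$ given by Lemma~\ref{lem:absorb} is a source too. So $\phi$ accepts $\str A_n^+(H\uplus H_0,v)$ and rejects $\str A_n(H\uplus H_0,v)$.

Extend $\str A_n(H\uplus H_0,v)$ by points $c'_1,\dots,c'_{n+1}$ and $n$ new copies of $H$. For $i\le n$, let $c'_i$ see the $i$th new copy of $H$ and the $i$th \emph{old} copy of $H_0$, and let the faults of that new copy see $c'_{i+1}$. Obtain $\str B$ by making $c_{n+1}$ red, and $\str B'$ by making $c'_{n+1}$ red instead. Both are acyclic. They have $\str A_n^+(H\uplus H_0,v)$ and $\str A_n(H\uplus H_0,v)$, respectively, as generated submodels. So $\phi$ accepts $\str B$ and rejects $\str B'$.

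However, $(\str B,o)\equiv_{q'}(\str B',o)$. To see this, delete $o$ and mark its successors. Give level $i$ to $c_i$, $c'_i$ and the $i$th copies of diagrams; an edge changes the level by at most one. Let $\sigma$ exchange each $c_i$ with $c_i'$ and the old copies of $H$ with the new ones, fixing the copies of $H_0$. Since $H_0$ has no faults, $\sigma$ is an isomorphism from $\str B$ to $\str B'$ except for the mark on $c_1$. The identity is one except for the colour on level $n+1$. So the bijection that is the identity on levels up to $r+1$, and $\sigma$ on higher levels, preserves $r$-types. Apply (H1) and restore $o$. This contradicts the invariance of acceptance under $\equiv_{q'}$.
\end{proof}

\section{Classes of frames closed under minors}

Preservation theorems that fail in the finite can often be recovered on sparse classes; see Atserias \emph{et al.}~\cite{ADG}. In this section $\C$ is a class of graphs closed under minors and disjoint unions, identified with the class of frames whose underlying graphs it contains. We take $\F$ to be $\{\jump,\store\}$ or $\{\jump,\store,\Nom\}$, so \emph{invariant} means invariant under generated submodels. A \emph{fan} is a path together with a vertex adjacent to all its vertices.

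As before, the roots of $(\str M,m)$ are $m$ and the named points. There are at most $k+1$ of them, where $k$ is the number of nominals. Below we suppress $m$ from the notation. Let $N_r\str M$ be the submodel induced on the points within distance $r$ of a root.

\begin{definition}
A set $X$ containing the roots is \emph{$r$-compact} if, in the submodel induced on $X$, every point is reachable from a root and is within distance $r$ of a root. The \emph{$r$-core} $K_r\str M$ is the submodel induced on the largest $r$-compact set.
\end{definition}

The core exists because the set of roots is $r$-compact, and so is any non-empty union of $r$-compact sets. It is contained in both $N_r\str M$ and $\Gen\,\str M$. Compactness of $X$ depends only on the submodel induced on $X$, so
\begin{equation}\label{eq:core}
K_r\str M'=K_r\str M\quad\text{for every induced submodel $\str M'$ of $\str M$ containing }K_r\str M.
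\end{equation}
The first half of the next lemma is Otto's locality argument~\cite{Ott}.

\begin{lemma}\label{lem:core}
If $\phi$ is invariant on $\C$, there is $r$ such that $\phi$ has the same truth value in $\str M$, $N_r\str M$ and $K_r\str M$, for every pointed model $\str M$ based on $\C$.
\end{lemma}
\begin{proof}
Regard the nominals as variables and take $r$ from (G). In $\str M\uplus N_r\str M$ the tuple of roots can be placed in either summand, and the two choices have isomorphic $r$-neighbourhoods. So they agree on $\phi$, and by invariance so do $\str M$ and $N_r\str M$. Now apply $N_r$ and $\Gen$ alternately until nothing changes. Every step stays in $\C$, preserves $\phi$, and retains the core, by~\eqref{eq:core}. The final universe is $r$-compact, so the final model is the core.
\end{proof}

\begin{theorem}\label{th:minors}
Let $\C$ be closed under minors and disjoint unions.
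\begin{enumerate}
\item Every first-order formula invariant on $\C$ is equivalent on $\C$ to an $\F$-sentence if, and only if, $\C$ excludes some fan.
\item Invariance has an effective syntax on $\C$ if, and only if, $\C$ excludes some apex graph.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) If $\C$ contains all fans, it contains the frames of Example~\ref{ex:fan}, so the characterisation fails. Suppose instead that it excludes the fan over a path with $t$ vertices. Let $\phi$ be invariant on $\C$, and take $r$ from Lemma~\ref{lem:core}.

We bound the length of a path $P$ in a core $K_r\str M$. Take a spanning forest of the core of depth at most $r$, with at most $k+1$ trees. Suppose a vertex $u$ has $2t$ children whose subtrees meet $P$. Descend from $u$ through each of these children towards a vertex of $P$, stopping at the first vertex of $P$ other than $u$. One of the at most two pieces of $P-u$ contains $t$ of the endpoints, and this gives the excluded fan as a minor. So every vertex has fewer than $2t$ such children, and $P$ has at most $\ell=(k+1)(2t)^{r+1}$ vertices.

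Hence $K_r\str M$ is contained in the submodel $\str D$ induced on the points reachable from a root in at most $\ell$ steps. By~\eqref{eq:core} and Lemma~\ref{lem:core}, $\phi$ has the same value in $\str M$ and $\str D$. Its truth in $\str D$ is expressed by an $\F$-sentence, as follows. Assume that $\phi$ uses only existential quantifiers and does not bind $x$. Replace the atoms $u\mathrel{R}v$, $u=v$ and $P(u)$ by $\jump_u\Diamond v$, $\jump_uv$ and $\jump_up$. Replace $\exists z\,\psi$ by
\[
\bigvee_w\bigvee_{d\le\ell}\jump_w\Diamond^d\store z\,\psi,
\]
where $w$ ranges over $x$ and the nominals. Finally, prefix $\store x$.

(2) If $\C$ contains all apex graphs, apply Theorem~\ref{th:apex}. Suppose it excludes one. For a formula $\psi(x)$, let $\psi^r$ be its relativisation to $N_r\str M$, which is first-order. Call $(\psi,r)$ \emph{admissible} if $\psi$ has the same value in $\str M$ and $K_r\str M$ for all $\str M$ based on $\C$ with $\str M=N_r\str M$. Let $S$ be the set of $\psi^r$ for admissible $(\psi,r)$.

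For an admissible pair, the value of $\psi^r$ in $\str M$ is that of $\psi$ in $N_r\str M$, hence in $K_rN_r\str M=K_r\Gen\,\str M$. So every member of $S$ is invariant on $\C$. Conversely, if $\phi$ is invariant on $\C$, Lemma~\ref{lem:core} gives an $r$ such that $(\phi,r)$ is admissible and $\phi$ is equivalent to $\phi^r$ on $\C$.

It remains to decide admissibility. The core is definable in monadic second-order logic. So is $\C$, as it has finitely many excluded minors~\cite{RS}. Thus the counterexamples to the admissibility of $(\psi,r)$ are the models of a monadic second-order sentence computable from $(\psi,r)$. Their components have diameter at most $(k+1)(2r+1)$. In a minor-closed class excluding an apex graph, tree-width is bounded by a function of the diameter~\cite{Epp}, in fact by a linear one~\cite{DH}. So the tree-width of the counterexamples has a computable bound. Satisfiability of a monadic second-order sentence over the finite structures of a given tree-width is decidable~\cite{Cou}. Hence $S$ is recursively enumerable.
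\end{proof}

\section{Final remarks}

The table summarises the results. Each row holds with or without nominals, except the last, which concerns the signature with $R$ alone.

\begin{center}
\begin{tabular}{llll}
\toprule
Hybrid features & Finite frames & Characterisation & Effective syntax\\
\midrule
$\emptyset$, $\{\jump\}$ & all & holds & yes\\
$\{\store\}$, $\{\jump,\store\}$ & all & fails & no\\
$\{\exists\}$, $\{\store,\exists\}$ & all & fails & no\\
$\{\jump,\exists\}$, $\{\jump,\store,\exists\}$ & all & holds & yes\\
\midrule
$\{\jump,\store\}$ & forests & holds & yes\\
$\{\jump,\store\}$ & planar & fails & yes\\
$\{\jump,\store\}$ & no $K_6$ minor & fails & no\\
$\{\jump,\store\}$ & transitive sets & fails & no\\
\bottomrule
\end{tabular}
\end{center}

The negative results can also be read as statements about provability. Invariance of a formula under generated submodels of finite models is a $\Pi^0_1$ assertion. The formulas for which ZFC proves it form a recursively enumerable set, and if ZFC is consistent they are all invariant. In that case Theorem~\ref{th:apex} gives an invariant first-order property \emph{none} of whose first-order definitions is provably invariant in ZFC.

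The obstruction is specific to first-order logic. In monadic second-order logic, relativising to the reachable points gives an effective syntax for invariance under generated submodels.

Two questions remain. The syntax in Theorem~\ref{th:minors}(2) comes from a decision procedure, and a grammar would be more useful.

\begin{question}
On planar frames, is invariance under generated submodels captured by $\{\jump,\store\}$ together with finitely many further first-order definable operators?
\end{question}

The positive parts of Theorem~\ref{th:minors} concern only $\{\jump,\store\}$. For the other intermediate fragments, the model constructions that one would naturally use need not stay within the class.

\begin{question}
Where do the two thresholds of Theorem~\ref{th:minors} lie for $\{\store\}$ and for $\{\exists\}$?
\end{question}

\end{document}
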